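\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\title{The List Total Colouring Conjecture is False\\ for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a planar bipartite graph on $20$ vertices and a planar cubic graph on $26$ vertices, each with total chromatic number four and list total chromatic number five. The recent counterexamples to the List Total Colouring Conjecture of Noel and of Cames van Batenburg--Goedgebeur--Mazzuoccolo--Negrini are all non-planar. We also find a counterexample with only $18$ vertices. Finally, for every odd $t\geq3$, we determine exactly which graphs become counterexamples when their vertices are replaced by copies of $K_{t-1,t}$.
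\end{abstract}

\section{Introduction}

The \emph{elements} of a loopless multigraph $G$ are its vertices and edges. A \emph{total colouring} of $G$ is a colouring of the elements in which any two that are adjacent or incident get distinct colours, and the \emph{total chromatic number} $\chi''(G)$ is the least number of colours for which one exists. We call $G$ \emph{totally $k$-choosable} if, whenever each element is given a list of $k$ colours, some total colouring takes the colour of every element from its list. The least such $k$ is the \emph{list total chromatic number} $\chi''_\ell(G)$. Graphs are simple unless we call them multigraphs. The \emph{cycle rank} of a connected multigraph $H$ is $\mu(H):=|E(H)|-|V(H)|+1$.

The \emph{List Total Colouring Conjecture (LTCC)} of Borodin, Kostochka and Woodall~\cite{BKW}, Juvan, Mohar and \v{S}krekovski~\cite{JMS} and Hilton and Johnson~\cite{HJ} asserted that $\chi''_\ell(G)=\chi''(G)$ for all multigraphs $G$. Noel~\cite{Noel} recently refuted it with a cubic graph on $20$ vertices, and Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini~\cite{CGMN} extended his example to every degree as follows. Let $t\geq3$ and let $H$ be a loopless multigraph of maximum degree at most $t$. Replace each vertex of $H$ by a copy of $K_{t-1,t}$, called a \emph{block}. The $t-1$ vertices on the smaller side of a block are \emph{private} and the other $t$ are \emph{terminals}. For each edge of $H$, add a \emph{cross edge} between terminals of the two corresponding blocks, using no terminal twice. The result is a graph $R_t(H)$ of maximum degree $t$. Noel's graph is $R_3(K_4)$, and the main theorem of~\cite{CGMN} states that
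\begin{equation}\label{eq:CGMN}
\chi''(R_t(H))=t+1\quad\text{and}\quad\chi''_\ell(R_t(H))=t+2\qquad\text{for every $t$-regular graph $H$.}
\end{equation}

The lower bound in~\eqref{eq:CGMN} comes from a subdivision of $K_4$ in $H$. Any such subdivision creates a $K_{3,3}$ minor in $R_t(H)$, so none of the counterexamples in~\cite{Noel,CGMN} is planar. Meanwhile, much of the evidence for the LTCC concerned planar graphs. It holds for planar graphs of maximum degree at least $12$~\cite{BKW}, for graphs of maximum degree at most two~\cite{JMS}, and for $K_4$-minor-free graphs, that is, graphs of treewidth at most two~\cite{HW,Woodall}. Our main result is that it nevertheless fails for planar graphs. By the results just quoted, neither the maximum degree nor the treewidth of our example can be lowered.

\begin{thm}\label{th:planar}
There is a planar bipartite graph $G$ on $20$ vertices, of maximum degree three and treewidth three, with $\chi''(G)=4$ and $\chi''_\ell(G)=5$. There is also a planar cubic graph $G^*$ on $26$ vertices with $\chi''(G^*)=4$ and $\chi''_\ell(G^*)=5$.
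\end{thm}

The counterexamples of degree $t$ in~\cite{Noel,CGMN} have at least four blocks, and hence at least $8t-4\geq20$ vertices. For $t\geq5$, two blocks suffice.

\begin{thm}\label{th:small}
For every $t\geq5$, there is a $t$-regular bipartite graph on $4t-2$ vertices with total chromatic number $t+1$ and list total chromatic number $t+2$. In particular, the LTCC fails for a graph on $18$ vertices.
\end{thm}

Our last theorem shows that what matters in~\eqref{eq:CGMN} is the number of cycles of $H$. It is a complete characterization when $t$ is odd, and it leaves one value of $\mu(H)$ undecided when $t$ is even.

\begin{thm}\label{th:rank}
Let $t\geq3$ and let $H$ be a connected graph of maximum degree at most $t$. Then $\chi''(R_t(H))=t+1$, and the following hold.
\begin{enumerate}[(a)]
\item If $\mu(H)\geq3$, or if $\mu(H)=2$ and $t$ is odd, then $\chi''_\ell(R_t(H))=t+2$.
\item If $\mu(H)\leq1$, then $\chi''_\ell(R_t(H))=t+1$.
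\end{enumerate}
\end{thm}

Theorem~\ref{th:planar} is proved in Section~\ref{sec:planar}, Theorems~\ref{th:small} and~\ref{th:rank}(a) in Section~\ref{sec:degree}, and Theorem~\ref{th:rank}(b) in Section~\ref{sec:one}.

\section{The Planar Counterexample}\label{sec:planar}

For $1\leq i\leq4$, let $B_i$ be a copy of $K_{2,3}$ with private vertices $a_i,b_i$ and terminals $u_i,v_i,w_i$. Form $G$ from the disjoint union of these blocks by adding the five cross edges
\[u_1u_2,\qquad v_1v_2,\qquad w_2w_3,\qquad u_3u_4,\qquad v_3v_4.\]
Figure~\ref{fig:planar} is a plane drawing of $G$. The terminals of $B_1$ and $B_3$ together with the private vertices of $B_2$ and $B_4$ form one side of a bipartition. To find the treewidth, add the four edges $u_iv_i$. Each block then becomes a subdivision of $K_4$, and the whole graph is assembled from these subdivisions and two $4$-cycles by gluing along edges and adding the bridge $w_2w_3$. So $G$ has treewidth at most three, and equality holds because $G$ contains a subdivision of $K_4$.

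\begin{figure}[htbp]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\footnotesize},
 lab/.style={above,font=\scriptsize}]
\foreach \p/\q/\s in {1/2/-1,4/3/1}{
  \node[vtx] (u\q) at (7.4*\s,0) {$u_\q$};
  \node[vtx] (u\p) at (5.8*\s,0) {$u_\p$};
  \node[vtx] (w\p) at (4.8*\s,0) {$w_\p$};
  \node[vtx] (v\p) at (3.8*\s,0) {$v_\p$};
  \node[vtx] (v\q) at (2.2*\s,0) {$v_\q$};
  \node[vtx] (w\q) at (0.8*\s,0) {$w_\q$};
  \node[vtx] (a\p) at (4.8*\s,1.1) {$a_\p$};
  \node[vtx] (b\p) at (4.8*\s,-1.1) {$b_\p$};
  \node[vtx] (a\q) at (4.8*\s,2.8) {$a_\q$};
  \node[vtx] (b\q) at (4.8*\s,-2.8) {$b_\q$};
}
\foreach \p in {1,2,3,4}{\foreach \z in {u,v,w}{
  \draw (a\p)--(\z\p); \draw (b\p)--(\z\p);}}
\draw[line width=1.6pt] (u1)--node[lab]{$1234$}(u2);
\draw[line width=1.6pt] (v1)--node[lab]{$3456$}(v2);
\draw[line width=1.6pt] (w2)--node[lab]{$1234$}(w3);
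\draw[line width=1.6pt] (v3)--node[lab]{$1256$}(v4);
\draw[line width=1.6pt] (u3)--node[lab]{$1234$}(u4);
\end{tikzpicture}
\caption{The graph $G$. The cross edges are bold and are labelled with their lists.}
\label{fig:planar}
\end{figure}

A vertex of degree three forces $\chi''(G)\geq4$. For the reverse inequality we follow the pattern of~\cite{Noel}. Use colour $4$ on the private vertices and the cross edges. Give $(u_i,v_i,w_i)$ the colours $(1,2,3)$ when $i$ is odd and $(2,3,1)$ when $i$ is even, so that the two ends of each cross edge differ. If a terminal of $B_i$ has colour $p$, give its edges to $a_i$ and $b_i$ the colours $p+1$ and $p+2$, reduced modulo $3$ into $\{1,2,3\}$. This is a total colouring, so $\chi''(G)=4$.

Graphs of maximum degree three are totally $5$-choosable~\cite[Theorem~3.1]{JMS}, so it remains to find lists of size four from which $G$ cannot be coloured. Here and below, saying that a block \emph{has list $P$} means that all of its elements have list $P$. Define $L$ by the following table.
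\[
\begin{array}{c|c|c}
\text{list}&\text{blocks}&\text{cross edges}\\ \hline
\{1,2,3,4\}&B_2,\ B_3&u_1u_2,\ w_2w_3,\ u_3u_4\\
\{1,2,5,6\}&B_1&v_3v_4\\
\{3,4,5,6\}&B_4&v_1v_2
\end{array}
\]
Three lists overlapping in this way also appear in~\cite{CGMN}. The plan of having two cycles make incompatible demands is modelled on the obstructions to $2$-choosability found by Erd\H{o}s, Rubin and Taylor~\cite{ERT}. We need the following lemma, which is due to Noel~\cite{Noel} for $t=3$ and is proved in general in~\cite{CGMN}. We include the short proof.

\begin{lem}\label{lem:block}
Suppose that $K_{t-1,t}$ is totally coloured from a set $P$ of $t+1$ colours. Then the private vertices all have the same colour $s$, the terminals have distinct colours, and each terminal together with its $t-1$ edges uses exactly the colours of $P\setminus\{s\}$.
\end{lem}

\begin{proof}
Every colour of $P$ appears on each private vertex or on one of its edges. If a terminal has colour $p$, then no private vertex does, so the edges of colour $p$ match the private vertices to the other $t-1$ terminals. Hence no other terminal has colour $p$. The terminals therefore use $t$ colours, leaving a single colour $s$ for the private vertices. No terminal or edge can have colour $s$, and the last assertion follows.
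\end{proof}

We call $s$ the \emph{private colour} of the block. The lemma has the following consequence.
\begin{equation}\label{eq:rule}
\parbox{0.84\linewidth}{If a block has list $P$, where $|P|=t+1$, and a cross edge at that block receives a colour in $P$, then this colour is the private colour of the block.}
\end{equation}

Suppose that $G$ has a total colouring from $L$, and let $s\in\{1,2,3,4\}$ be the colour of $w_2w_3$. By~\eqref{eq:rule}, the blocks $B_2$ and $B_3$ have private colour $s$, and so $u_1u_2$ and $u_3u_4$ have colour $s$ as well. Assume first that $s\in\{1,2\}$. Then $s$ is in the list of $B_1$, so~\eqref{eq:rule} applied to $u_1u_2$ shows that $B_1$ has private colour $s$. The colour of $v_1v_2$ lies in the list of $B_1$ or in that of $B_2$, and in both cases~\eqref{eq:rule} forces it to be $s$. But $s\notin L(v_1v_2)$. If instead $s\in\{3,4\}$, then $B_4$ has private colour $s$, and the same reasoning forces $v_3v_4$ to have the colour $s\notin L(v_3v_4)$. Thus $\chi''_\ell(G)=5$.

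We now make the example cubic. A \emph{diamond} is $K_4$ minus an edge, and its \emph{tips} are its two non-adjacent vertices. For $i\in\{1,4\}$, replace $w_i$ by a diamond with one tip joined to $a_i$ and the other to $b_i$. The resulting graph $G^*$ is planar and cubic and has $26$ vertices.

Consider a total colouring, with four colours $\alpha,\beta,\gamma,\delta$, of a diamond together with the two edges leaving it. Let $p$ and $q$ be the vertices other than the tips, and say that $p$, $q$ and $pq$ have colours $\alpha$, $\beta$ and $\gamma$. The other edges at $p$ have colours $\beta,\delta$, those at $q$ have colours $\alpha,\delta$, and the two edges of colour $\delta$ end at different tips. It follows that both tips have colour $\gamma$ and that the outgoing edges have colours $\alpha$ and $\beta$. Conversely, this describes a valid colouring for any distinct $\alpha,\beta,\gamma$. So, with four colours, a diamond behaves exactly like a vertex of degree two, and in particular $\chi''(G^*)=4$. Extend $L$ by giving each diamond and its outgoing edges the list of its block. A total colouring of $G^*$ from these lists would yield one of $G$ from $L$ on shrinking the diamonds. Hence $\chi''_\ell(G^*)=5$, and Theorem~\ref{th:planar} is proved.

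\section{Counterexamples of Larger Degree}\label{sec:degree}

Throughout this section, let $k:=t+1\geq4$ and $m:=\lfloor k/2\rfloor$. We first restate~\eqref{eq:rule} in terms of the underlying multigraph. A \emph{palette assignment} on a loopless multigraph $F$ gives each element $x$ a set $P_x$ of $k$ colours. A \emph{selection} is a choice of $s_x\in P_x$ for every element $x$ such that $s_e=s_v$ whenever $v$ is an end of the edge $e$ and $s_e\in P_v$.

Suppose that $F\subseteq H$, and use the palettes as the lists of the corresponding blocks and cross edges of $R_t(H)$. By~\eqref{eq:rule}, any total colouring from these lists yields a selection. So $R_t(H)$ is not totally $k$-choosable if $F$ has a palette assignment with no selection. Palettes that we do not specify are arbitrary. Two facts are immediate from the definition.
\begin{enumerate}[(i)]
\item If all elements of a connected subgraph have the same palette, then they all select the same colour.
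\item Let $e=uv$ with $P_u\cap P_v=\emptyset$, and let $X\subseteq P_u$ and $Y\subseteq P_v$ satisfy $|X|+|Y|=k$. If $P_e=(P_u\setminus X)\cup(P_v\setminus Y)$, then $(s_u,s_v)\notin X\times Y$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Let $H$ consist of two vertices $u,v$ joined by $t$ parallel edges. Then $R_t(H)$ is $t$-regular and bipartite and has $4t-2$ vertices. Index the cross edges by $\mathbb{Z}_t$, and colour the ends of the $j$th one with $j$ in the block of $u$ and $j+1$ in the block of $v$. In each block, give colour $p+i\in\mathbb{Z}_t$ to the edge between the terminal of colour $p$ and the $i$th private vertex, for $1\leq i\leq t-1$. One further colour serves for all private vertices and cross edges, so $\chi''(R_t(H))=t+1$.

Given lists of size $t+2$, we may colour the vertices greedily. Each edge retains at least $t$ colours. By Galvin's theorem~\cite{Galvin}, the edges of a bipartite graph of maximum degree $t$ can be properly coloured from any lists of size $t$. Thus $\chi''_\ell(R_t(H))\leq t+2$.

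For the lower bound, take $P_u$ and $P_v$ to be disjoint. By~(ii), it is enough to cover $P_u\times P_v$ by at most five sets $X\times Y$ with $|X|+|Y|=k$. If $k$ is even, split each palette into two halves and use the four products of halves. If $k$ is odd, index each palette by $\{-m,\dots,m\}$. The four sets of pairs $(x,y)$ given by
\[\{x>0,\ y\geq0\},\qquad\{x\leq0,\ y>0\},\qquad\{x<0,\ y\leq0\},\qquad\{x\geq0,\ y<0\}\]
have the required form and cover everything except $(0,0)$, which a fifth set covers.
\end{proof}

For Theorem~\ref{th:rank}(a), we use~(ii) in the following form.
\begin{enumerate}[(i),start=3]
\item Let $P$ and $P'$ be disjoint palettes, and let $K\subseteq P$ and $K'\subseteq P'$. Suppose that, in every selection, the vertices of a set $U$ with palette $P$ share a colour $s$, and the vertices of a set $W$ with palette $P'$ share a colour $s'\notin K'$. If there are $j$ edges between $U$ and $W$, and $j(k-|K|)\geq k-|K'|$, then the palettes of these edges can be chosen to force $s\notin K$.
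\end{enumerate}
To see this, cover $P'\setminus K'$ by subsets $Y_1,\dots,Y_j$ of $P'$ of size $k-|K|$, and use the $i$th edge to forbid $K\times Y_i$.

\begin{lem}\label{lem:exclude}
Let $F$ be a connected loopless multigraph with a vertex $r$, let $P$ be a set of $k$ colours and let $K\subseteq P$. Suppose that $\mu(F)\geq1$ and $|K|=m$, or that $\mu(F)\geq2$ and $|K|=k-m$. Then $F$ has a palette assignment with $P_r=P$ in which no selection has $s_r\in K$.
\end{lem}

\begin{proof}
Take a depth-first search tree of $F$ rooted at $r$. Every edge outside the tree joins a vertex to one of its proper ancestors. When we \emph{give a palette to} a set of vertices spanning a subtree, we give it to all elements of that subtree, so that~(i) applies. Let $P'$ be a palette disjoint from $P$.

Let $x_1y_1$ be an edge outside the tree, where $x_1$ is an ancestor of $y_1$, and let $W_1$ consist of $y_1$ and its descendants. If $|K|=m$, give $P'$ to $W_1$ and $P$ to the remaining vertices. Two edges join these sets, namely $x_1y_1$ and the tree edge above $y_1$. As $2(k-m)\geq k$, we are done by~(iii) with $K'=\emptyset$.

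Now let $\mu(F)\geq2$ and $|K|=k-m$, and note that $3m\geq k$. Take a second edge $x_2y_2$ outside the tree and define $W_2$ in the same way. By symmetry, either $W_1\cap W_2=\emptyset$ or $W_2\subseteq W_1$. Give $P$ to $U:=V(F)\setminus(W_1\cup W_2)$, which contains $r$ and $x_1$.

If $W_1\cap W_2=\emptyset$, then $x_2\in U$. As in the previous paragraph, each of $W_1$ and $W_2$ can be used to rule out any $m$ values of $s_r$. This suffices because $|K|\leq2m$.

If $W_2\subseteq W_1$ and $x_2\in U$, then three edges join $U$ to $W_1$. Give $P'$ to $W_1$ and apply~(iii) with $j=3$ and $K'=\emptyset$.

Finally, suppose that $W_2\subseteq W_1$ and $x_2\in W_1$. Then $F[W_1]$ contains a cycle. By the first case of the lemma, it has an assignment with $P_{y_1}=P'$ that rules out a set $K'$ of $m$ values of $s_{y_1}$. Two edges join $U$ to $y_1$, and $2m\geq k-m$, so~(iii) applies with $W=\{y_1\}$.
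\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}(a)]
Every graph $H$ of maximum degree at most $t$ is a subgraph of a $t$-regular graph. So~\eqref{eq:CGMN} gives $\chi''(R_t(H))=t+1$ and $\chi''_\ell(R_t(H))\leq t+2$, whatever the value of $\mu(H)$.

Under the hypothesis of~(a), $H$ has a connected subgraph $F$ of minimum degree at least two, with $\mu(F)=2$ if $k$ is even and $\mu(F)=3$ if $k$ is odd. We find a palette assignment on $F$ with no selection.

Suppose first that $F$ has a vertex $z$ of degree two such that $F-z$ is connected. Let $S$ be a shortest path in $F-z$ between the two neighbours of $z$, and give one palette $P$ to all elements of $S$. By~(i), they select a common colour $s$, so $S$ acts as a single vertex. Since $S$ is an induced path, contracting it in $F-z$ gives a loopless multigraph, and this has cycle rank $\mu(F)-1$. Lemma~\ref{lem:exclude} lets us rule out $k-m$ values of $s$; here we use that $k-m=m$ when $k$ is even. Now give $z$ a palette disjoint from $P$. By~(iii), the two edges at $z$ can rule out the remaining $m$ values.

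Suppose now that there is no such vertex $z$. If $F$ had a cut vertex, then it would have two maximal $2$-connected subgraphs that each contain just one cut vertex. Their cycle ranks would sum to at most three, so one of them would be a cycle and would contain a suitable $z$. Hence $F$ is $2$-connected, and so it has minimum degree at least three. Thus $3|V(F)|\leq2|E(F)|\leq2|V(F)|+4$, which means that $F=K_4$ and $k=2m+1$.

For $K_4$ we use the assignment from~\cite[Section~3]{CGMN}. Call the vertices $1,2,3,4$. Take disjoint sets $A_1,A_2,A_3$ of size $m$ and a further colour $*$, and let $A:=A_1\cup A_2\cup A_3$. Put $P_i:=(A\setminus A_i)\cup\{*\}$ for $i\leq3$, and let $P_4$ be any $k$-subset of $A$. The edges at vertex $4$ get $P_4$, and the edges $23$, $13$ and $12$ get $P_1$, $P_2$ and $P_3$, respectively. In a selection, we may assume by symmetry that $s_4\in A_1$, and then $s_2=s_3=s_4$. Since $P_1\subseteq P_2\cup P_3$, the edge $23$ must also select $s_4$, which is not in its palette.
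\end{proof}

\section{One Cycle is Not Enough}\label{sec:one}

We prove Theorem~\ref{th:rank}(b) by the polynomial method of Alon and Tarsi~\cite{AT}. As in the work of Ellingham and Goddyn~\cite{EG} on edge colourings, we compute a coefficient by summing over the colourings from one fixed set of colours. Lemma~\ref{lem:block} describes these colourings completely. We rely on two known results. The first is the coefficient formula for the Combinatorial Nullstellensatz.

\begin{lem}[\cite{Schauz,Lason,KP}]\label{lem:coefficient}
Let $g\in\mathbb{C}[X_1,\dots,X_N]$ have degree at most $dN$, and let $A_1,\dots,A_N$ be subsets of $\mathbb{C}$ of size $d+1$. Then the coefficient of $X_1^d\cdots X_N^d$ in $g$ equals
\[\sum_{c\in A_1\times\dots\times A_N}\frac{g(c)}{\prod_{i=1}^N\prod_{a\in A_i\setminus\{c_i\}}(c_i-a)}.\]
\end{lem}

For the second, take variables $x_{i,j}$ with $1\leq i\leq t-1$ and $1\leq j\leq t$, and let
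\[Q:=\prod_{i}\prod_{j<j'}(x_{i,j}-x_{i,j'})\cdot\prod_{j}\prod_{i<i'}(x_{i,j}-x_{i',j}).\]
This polynomial has degree $t(t-1)^2-\binom t2$. Its terms correspond to the orientations of the line graph of $K_{t-1,t}$ that are transitive on each row and column. Janssen~\cite[Lemma~2.4]{Janssen} showed that exactly one such orientation has the exponents below as its out-degrees. Her result is also the basis of the upper bound in~\eqref{eq:CGMN}; see~\cite[Section~4]{CGMN}.

\begin{lem}[Janssen]\label{lem:Janssen}
The monomial in which $x_{i,j}$ has exponent $t-1$ if $2\leq j\leq t+1-i$, and exponent $t-2$ otherwise, has coefficient $\pm1$ in $Q$.
\end{lem}

Let $\Omega$ be the set of $(t+1)$th roots of unity, and let $\mathcal{L}$ be the set of Latin squares of order $t$ with symbols $\Omega\setminus\{1\}$. We write $x_{i,j}$ for the entries in the first $t-1$ rows of such a square and $y_1,\dots,y_t$ for the entries in its last row. Each row and each column has sum $-1$ and product $(-1)^t$. For a polynomial $h$ in the entries, define
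\[\Lambda(h):=\frac1\Gamma\sum_{Z\in\mathcal{L}}Q(Z)h(Z),\qquad\text{where}\quad\Gamma:=\prod_{\substack{\omega,\omega'\in\Omega\setminus\{1\}\\ \omega\neq\omega'}}(\omega-\omega')^{t-1}.\]
An array $(x_{i,j})$ over $\Omega\setminus\{1\}$ satisfies $Q\neq0$ precisely when it is a Latin rectangle, and then it extends to a unique member of $\mathcal{L}$. Suppose that $\deg h\leq\binom t2$. Lemma~\ref{lem:coefficient} then shows that $\Lambda(h)$ is the coefficient of $\prod_{i,j}x_{i,j}^{t-1}$ in $Qh$, after the substitution $y_j=-1-\sum_ix_{i,j}$. In particular, $\Lambda(h)$ is an integer if $h$ has integer coefficients, and
\begin{equation}\label{eq:vanish}
\Lambda(h)=0\qquad\text{whenever }\deg h<\tbinom t2.
\end{equation}

\begin{lem}\label{lem:multiplier}
There exist a monomial $M$ of degree $\binom t2-1$, with coefficient $\pm1$, and an index $j^*\geq2$ such that $\Lambda(My_1)=-1$ and $\Lambda(My_{j^*})>0$.
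\end{lem}

\begin{proof}
Let $M_0$ be the product of the $\binom{t-1}2$ variables $x_{i,j}$ with $i+j>t+1$. By Lemma~\ref{lem:Janssen}, we have $\Lambda(M_0\prod_ix_{i,1})=\pm1$. In every member of $\mathcal{L}$,
\[\prod_ix_{i,1}=(-1)^ty_1^{-1}=(-1)^ty_1^t=(-1)^{t-1}(1+y_1+\dots+y_1^{t-1}).\]
Together with~\eqref{eq:vanish}, this gives $\Lambda(M_0y_1^{t-1})=\pm1$. Let $M:=\pm M_0y_1^{t-2}$, with the sign chosen so that $\Lambda(My_1)=-1$. Since $\sum_jy_j=-1$, we get $\sum_j\Lambda(My_j)=-\Lambda(M)=0$. The terms of this sum are integers, so one of them is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}(b)]
A tree of maximum degree at most $t$ is contained in a connected graph of maximum degree at most $t$ with exactly one cycle. So we may assume that $H$ has $n$ vertices, $n$ edges and a unique cycle, of length $q$. Direct the cycle cyclically and all other edges away from it, so that each vertex is the head of exactly one arc. Number the terminals of each block so that the incoming arc uses terminal $1$ and, for blocks on the cycle, the outgoing arc of the cycle uses terminal $j^*$. Write $j(uv)$ for the number of the terminal used by the arc $uv$ in the block of its tail $u$.

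The graph $R_t(H)$ has $N:=nt(t+1)$ elements, and we take one variable for each. In the block of $v$, the variable of the $j$th terminal is $y^v_j$, and that of its edge to the $i$th private vertex is $x^v_{i,j}$. Let $f$ be the product, over all pairs of adjacent or incident elements, of the difference of their variables. We choose the signs so that the pairs of edges inside the block of $v$ contribute $Q(x^v)$, and the two ends of the cross edge for an arc $uv$ contribute $y^u_{j(uv)}-y^v_1$. Set
\[g:=f\cdot\prod_{v\in V(H)}M(x^v,y^v).\]
Each block accounts for $\deg Q+3t(t-1)$ factors of $f$, and each cross edge for another $2t+1$. So $g$ is homogeneous of degree
\[n\left(t(t-1)^2-\tbinom t2+3t(t-1)+(2t+1)+\tbinom t2-1\right)=tN.\]
Let $C$ be the coefficient in $g$ of the monomial in which every variable has exponent $t$. It is enough to show that $C\neq0$. Indeed, given any lists of size $t+1$, regarded as sets of complex numbers, Lemma~\ref{lem:coefficient} then provides a choice from the lists at which $g$ does not vanish. Such a choice is a total colouring.

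We compute $C$ from Lemma~\ref{lem:coefficient} with every $A_i$ equal to $\Omega$. Only total colourings contribute. By~\eqref{eq:rule} and the connectivity of $H$, each of them gives a single colour $s$ to all private vertices and cross edges. Multiplying all colours by a member of $\Omega$ does not change a summand, because the numerator and denominator are both homogeneous of degree $tN$. So $C$ is $t+1$ times the contribution of the colourings with $s=1$.

By Lemma~\ref{lem:block}, in such a colouring the values $(x^v,y^v)$ form a square $Z_v\in\mathcal{L}$ for each $v$. We may sum over all choices of these squares, since the choices that are not total colourings contribute zero. The following quantities are non-zero and do not depend on the squares.
\begin{itemize}
\item The denominator in Lemma~\ref{lem:coefficient}, since the number of elements of each colour is fixed.
\item The product of the factors of $f$ that involve a private vertex or a cross edge, since these compare $1$ with all entries of a row or of a column.
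\item The product of the factors $\pm(y^v_j-x^v_{i,j})$ in a block, since these run over all ordered pairs of distinct symbols.
\end{itemize}
Consequently, $C$ is a non-zero multiple of
\[\Sigma:=\sum_{(Z_v)\in\mathcal{L}^{V(H)}}\ \prod_{v\in V(H)}\frac{Q(Z_v)M(Z_v)}{\Gamma}\prod_{\text{arcs }uv}\left(y^u_{j(uv)}-y^v_1\right).\]

Expand the last product. Each term assigns every arc to its tail or to its head, and its sum over the squares factorizes over the vertices of $H$. A vertex that is assigned no arc contributes the factor $\Lambda(M)$, which is zero by~\eqref{eq:vanish}. As there are $n$ arcs and $n$ vertices, the only terms that survive assign exactly one arc to each vertex. Working inwards from the leaves, we see that every arc off the cycle goes to its head. The arcs of the cycle then go either all to their heads or all to their tails. An arc assigned to its head contributes $-\Lambda(My_1)=1$, and an arc of the cycle assigned to its tail contributes $\Lambda(My_{j^*})$. Therefore
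\[\Sigma=1+\Lambda(My_{j^*})^{q}>0.\qedhere\]
\end{proof}

Taking $H$ to be a single vertex shows, in particular, that $\chi''_\ell(K_{p,t})=t+1$ whenever $t\geq3$ and $1\leq p<t$.

All of our counterexamples have $\chi''_\ell=\chi''+1$. Noel~\cite{Noel} asked whether the difference can ever be larger, and we have not been able to decide this. Nor have we settled the case of Theorem~\ref{th:rank} in which $\mu(H)=2$ and $t$ is even. For planar graphs, two questions stand out. Both graphs in Theorem~\ref{th:planar} have a bridge; is there a $2$-connected planar counterexample? And, given that the LTCC fails for planar graphs of maximum degree three and holds from maximum degree twelve onwards, for which of the degrees in between does it fail?

\begin{ai}
This paper was written by an AI model. The proofs do not rely on computation and have not been checked by computer.
\end{ai}

\end{document}
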